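\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\s}{\sigma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Galois Groups of Difference Equations under Frobenius Reduction}
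\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Substituting the $q$-th power map for the operator $\s$ turns a difference equation whose coefficients depend on arbitrary functions $t_1,\dots,t_n$ into an algebraic equation over a rational function field. We classify the composition factors of the resulting Galois groups, for all equations and in all characteristics. Apart from cyclic factors and factors of bounded order, they are alternating of degree about $q^d$, of Lie type and bounded rank over a field with about $q^d$ elements, or classical over a bounded field, the last two in the characteristic of $q$. We also show that an equation can be solved by torsors for difference algebraic groups exactly when the first and the third kind are absent.
\end{abstract}

\maketitle

\section*{Introduction}

The Galois theories of linear functional equations are built on torsors. Bachmayr and Wibmer \cite{BW} classified the torsors of difference algebraic groups. They used faithfully flat descent, because difference algebra had no counterpart of the algebraic closure or of the absolute Galois group. Chatzidakis \cite{Cha} later proved that the expected counterpart, a prime difference closed extension, does not exist in general. This leaves two basic questions. What is the Galois group of an arbitrary, nonlinear, difference equation? And how much of it is accounted for by torsors?

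We answer these questions for the Galois groups that arise by Frobenius reduction. By a theorem of Hrushovski \cite{Hr04}, the maps $x\mapsto x^q$ behave, for large prime powers $q$, like a generic automorphism $\s$. This substitution turns a difference equation $P(t,\s(t),\dots;y,\s(y),\dots)=0$ into an algebraic equation
\[P(t,t^q,t^{q^2},\dots;y,y^q,y^{q^2},\dots)=0\]
over a rational function field $k(t)=k(t_1,\dots,t_n)$ of characteristic $p$, and this equation has an ordinary Galois group. For example, $y^q-y^2-t$ has group $S_q$ if $q$ is odd, $y^{q+1}-ty+1$ has group $\PSL_2(q)$, and $y^q+ty^p+y$ has group $\SL_m(p)$, where $q=p^m$.

Our main result (Theorem \ref{main}) says that these examples display all possible types of behaviour. Suppose that the order and the degree of $P$ are bounded. Then a non-abelian composition factor of large order is an alternating group of degree comparable to a power of $q$, or a group of Lie type in characteristic $p$ of bounded rank over a field of size comparable to a power of $q$, or a classical group over a bounded field of characteristic $p$. For large $p$ only the alternating groups and the groups of Lie type over the fields $\F_{q^d}$ remain.

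Behind this lies a structure theorem for the equation itself (Theorem \ref{tower}). Every solution is reached by a tower in which each step is algebraic, or adjoins a point of a torsor, or has the symmetry of a pure set or of a classical geometry over a finite field. It follows that the composition factors decide whether an equation is solvable by torsors (Corollary \ref{solvable}), just as they decide solvability by radicals in the classical theory. For a linear system we find that the Galois group of the reduction has bounded index in the group of $\F_q$-points of the Picard--Vessiot group (Corollary \ref{linear}). This is a Frobenius analogue of the Grothendieck--Katz conjecture.

The variables $t_j$ are essential. They play the role of arbitrary functions in the coefficients, and an equation that does not involve them has trivial Galois group in our sense. In particular, we obtain nothing new about $\mathbb{C}(x)$ with the shift. The proof uses the classification of finite simple groups, and its constants are not explicit.

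\medskip

Galois groups of particular polynomials of the above shape were computed by Serre and Abhyankar \cite{Ab92,Ab97}. Additive polynomials are studied, for instance, in \cite{Mat} and \cite{BEM}. Frobenius reduction of general difference equations is developed in \cite{Hr04} and \cite{DH}. The idea of comparing the trichotomy for difference equations \cite{CH,CHP} with the families of finite simple groups is, as far as we know, due to Hrushovski (cf.\ \cite{Hr98,Hr04}). Our construction of torsors is modelled on the binding groups of model theory (cf.\ \cite{KM}). The group theory in Section \ref{sec: geometric} is a rank one variant of the work of Kantor, Liebeck and Macpherson \cite{KLM} and of Cherlin and Hrushovski \cite{ChH}, for which we give a direct proof.

\medskip

The article is organized as follows. Section \ref{sec: notation} introduces an ultraproduct $\Gamma$ of absolute Galois groups, which acts on a difference closed field. In Section \ref{sec: orbits} we show that the orbit of a solution has size about $q^d$, where $d$ is its transcendence degree. Section \ref{sec: torsors} treats the solutions that generate all their conjugates up to algebraic extension, and shows that they come from torsors. Section \ref{sec: geometric} classifies the permutation groups that occur at the opposite extreme. In Section \ref{sec: main} we combine the two cases and prove the main result. The last section contains applications.

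\section{Notation and basic definitions}\label{sec: notation}

We refer to \cite{Levin} for difference algebra. A \emph{$\s$-field} is a field $F$ with an endomorphism $\s$. It is \emph{inversive} if $\s$ is bijective. We write $F\la b\ra=F(b,\s(b),\dots)$ and $\td(w/F)$ for the transcendence degree of $F(w)/F$. A finite tuple $b$ is \emph{$\s$-algebraic} over $F$ if each of its entries is a zero of a non-zero $\s$-polynomial over $F$. Equivalently, $F\la b\ra/F$ has finite transcendence degree.

Fix $n\geq1$ and variables $t=(t_1,\dots,t_n)$. For $i\in\mathbb{N}$ let $k_i$ be an algebraically closed field of characteristic $p_i>0$, let $q_i$ be a power of $p_i$ with $q_i\to\infty$, and put $\Omega_i=k_i(t)^{\alg}$. Fix a non-principal ultrafilter on $\mathbb{N}$. We denote by
\[p,\quad q,\quad k,\quad S,\quad \Omega,\quad \Gamma\]
the ultraproducts of the $p_i$, the $q_i$, the $k_i$, the separable closures of $k_i(t)$, the $\Omega_i$ and the groups $\Aut(\Omega_i/k_i(t))$. The field $\Omega$ has characteristic $p$ if $p$ is finite, and characteristic zero otherwise. The maps $x\mapsto x^{q_i}$ define an automorphism $\s$ of $\Omega$ that commutes with $\Gamma$.

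By \cite{Hr04}, $(\Omega,\s)$ is difference closed, i.e., a model of the theory ACFA of \cite{CH}. Thus, if $V$ and $W\subseteq V\times{}^\s V$ are irreducible varieties over $\Omega$ and $W$ dominates both factors, then the points of the form $(v,\s(v))$ are dense in $W$.

An ultraproduct of sets is called \emph{internal}. An ultraproduct of finite sets is called \emph{pseudofinite}, and its cardinality is a non-standard integer. The word \emph{finite} always has its usual meaning. We write $M=O(N)$ if $M\leq CN$ for some finite $C$, and $M\asymp N$ if also $N=O(M)$. We write $M=o(N)$ if $M/N$ is infinitesimal. We often use \emph{saturation}: an internal set that is covered by countably many internal sets is covered by finitely many of them. In particular, a countable internal set is finite. Subgroups of $\Gamma$ and of pseudofinite groups are understood to be internal. Notions from finite group theory, such as primitivity or composition factors, are applied to pseudofinite groups componentwise.

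A $\s$-polynomial over $\Omega$ has \emph{Frobenius reductions}, obtained by taking the $i$-th components of its coefficients and replacing $\s^j(y)$ by $y^{q_i^j}$. For almost all $i$, distinct monomials stay distinct. Hence $t$ is $\s$-algebraically independent over $k$, and
\begin{equation}\label{k closed}
\text{every element of $\Omega$ that is $\s$-algebraic over $k$ lies in $k$.}
\end{equation}

Let $\U\subseteq\Omega$ be the field of all elements that are $\s$-algebraic over $k\la t\ra$. Unless stated otherwise, a \emph{tuple} is a finite tuple from $\U$. For tuples $a$ and $b$, let $K_a$ be the inversive $\s$-field generated by $k$, $t$ and $a$, and put
\[\acl(a)=K_a^{\alg},\qquad \dim(b/a)=\td(K_{(a,b)}/K_a),\qquad\dim(b)=\dim(b/\emptyset).\]
The stabilizer $\Gamma_a$ of $a$ in $\Gamma$ fixes $K_a$ pointwise. Replacing $b$ by $\nabla_m(b)=(b,\s(b),\dots,\s^m(b))$ changes neither $K_b$ nor $\Gamma_b$. For large $m$ it ensures that $\acl(a,b)=K_a(b)^{\alg}$.

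\begin{Def}
The \emph{Galois group} $\Gal(b/a)$ is the permutation group induced by $\Gamma_a$ on the orbit $\Gamma_ab$. We write $\Gal(b)=\Gal(b/\emptyset)$.
\end{Def}

Thus $\Gal(b/a)$ is the ultraproduct of the Galois groups of the normal closures of the extensions $k_i(t,a_i,b_i)/k_i(t,a_i)$. Passing to a subgroup of finite index does not change the infinite composition factors of a pseudofinite group. We also use the following fact componentwise.

\begin{lem}\label{wreath}
Let $G_2\leq G_1\leq G$ be subgroups of finite index. A composition factor of the group induced by $G$ on $G/G_2$ is a composition factor of the group induced by $G$ on $G/G_1$, or of the group induced by $G_1$ on $G_1/G_2$.
\end{lem}
\begin{proof}
The kernel of the map from the first group onto the second is a subdirect product of normal subgroups of copies of the third.
\end{proof}

\section{The size of an orbit}\label{sec: orbits}

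In this section we prove that $|\Gamma_ab|\asymp q^{\dim(b/a)}$. The upper bound comes from B\'ezout's inequality. The lower bound is obtained by counting auxiliary polynomials, in the manner of Stepanov's method.

\begin{lem}\label{bezout}
Let $Z$ be an affine algebraic set over $\Omega$ of dimension at most $d$, and let $X\subseteq Z(\Omega)$ be cut out by equations of the form $x_l=\s(x_j)$. If $X$ is pseudofinite, then $|X|=O(q^d)$.
\end{lem}
\begin{proof}
The intersection of $Z_i$ with any number of hypersurfaces of degree $q_i$ has at most $\deg(Z_i)q_i^d$ irreducible components, where $\deg(Z_i)$ is the sum of the degrees of the components of $Z_i$ (\cite[Prop.~2.3]{HS}).
\end{proof}

For a tuple $b$, the degree of $b_i$ over $k_i(t)$ is bounded by a fixed power of $q_i$. So $\s^m(b)$ lies in $S$ for some finite $m$. Put $t^{(j)}=\nabla_{j-1}(t)$, a tuple of length $nj$. Since $t$ is a $p_i$-basis of the separable closure of $k_i(t)$, we have, componentwise:
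\begin{equation}\label{pbasis}
\text{the monomials in $t^{(j)}$ of degree $<q$ are linearly independent over $\s^j(S)$.}
\end{equation}

\begin{lem}\label{past}
Let $k_0\subseteq k$ be an inversive $\s$-field, let $b$ be a tuple from $S$ that is $\s$-algebraic over $k_0\la t\ra$, and put $E=k_0\la t,b\ra$. Then $E$ is algebraic over $\s^j(E)(t^{(j)})$ for all $j$. For every tuple $w$ from $E$ and all large $j$,
\[\td(w/k)=\td(w/\s^j(S))=\td(w/\s^j(E)).\]
\end{lem}
\begin{proof}
The extensions $E/k_0\la t\ra$ and $\s^j(E)/k_0\la\s^j(t)\ra$ have the same finite transcendence degree. Hence $E/\s^j(E)$ has transcendence degree $nj$. By (\ref{pbasis}), $t^{(j)}$ is a transcendence basis of this extension and remains algebraically independent over $\s^j(S)$. This proves the first claim, and the second equality for all $j$.

Let $F_j=\s^j(E^{\alg})$ and $k_1=\bigcap_jF_j$. We claim that $k_1\subseteq k$. By (\ref{k closed}) it is enough to show that every $c\in k_1$ is $\s$-algebraic over $k_0$. If $c$ is not, extend it to a $\s$-transcendence basis $c'$ of $E^{\alg}$ over $k_0$. Then $(t,b)$ is $\s$-algebraic over $k_0\la c'\ra$, so $E^{\alg}$ has finite transcendence degree over $k_0\la c'\ra$. But $E^{\alg}$ contains $\s^{-1}(c),\s^{-2}(c),\dots$, which are algebraically independent over $k_0\la c'\ra$. This proves the claim.

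The loci of $w$ over the fields $F_j$ form an increasing chain of absolutely irreducible varieties. The chain is eventually constant, and its limit is defined over $k_1$. For large $j$ we therefore have
\[\td(w/\s^j(S))\leq\td(w/k)\leq\td(w/k_1)\leq\td(w/\s^j(E)),\]
and the outer terms agree.
\end{proof}

\begin{cor}\label{same equations}
Let $k_0\subseteq k$ be an inversive $\s$-field. If two tuples $u$ and $u'$ are $\s$-algebraic over $k_0\la t\ra$ and satisfy the same $\s$-polynomials over $k_0\la t\ra$, then $\dim(u)=\dim(u')$.
\end{cor}
\begin{proof}
After applying a power of $\s$, we may assume that $u$ and $u'$ lie in $S$. By Lemma \ref{past}, the isomorphism $k_0\la t,u\ra\cong k_0\la t,u'\ra$ preserves the numbers $\td(w/k)$. These numbers determine $\dim(u)$.
\end{proof}

\begin{lem}\label{zero estimate}
Let $b$ be a tuple from $S$ and let $w$ be a tuple from $k\la t,b\ra$ that is algebraically independent over $k$. Then there is a real $\varepsilon>0$ such that, for almost all $i$, no non-zero polynomial over $k_i$ of degree at most $\varepsilon q_i$ vanishes at $w_i$.
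\end{lem}
\begin{proof}
By Lemma \ref{past} there is a $j\geq 1$ such that $w$ is algebraically independent over the internal field $B=\s^j(S)\supseteq k$ and algebraic over $B(t^{(j)})$. Adding entries of $t^{(j)}$ to $w$, we may assume that $w$ has length $e=nj$ and that $t^{(j)}$ is algebraic over $B(w)$. Choose a non-zero $h\in B[w]$ such that the entries of $ht^{(j)}$ are integral over $B[w]$.

We now argue componentwise. Let $W_R$ be the $B$-span of the monomials in $w$ of degree at most $R$. Reducing by the integral equations, we find a finite $C$ and finitely many elements $\mu_l$ such that $h^q\nu\in\sum_l\mu_lW_{Cq}$ for every monomial $\nu$ in $t^{(j)}$ of degree $<q$. By (\ref{pbasis}), it follows that $q^e=O(\dim_BW_{Cq})$. On the other hand, if a non-zero polynomial of degree $\delta$ vanishes at $w$, then $W_{Cq}$ is spanned by the monomials that are not divisible by its leading monomial for a graded order. So $\dim_BW_{Cq}\leq\delta(Cq+1)^{e-1}$. Hence $\delta>\varepsilon q$ for a fixed real $\varepsilon>0$.
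\end{proof}

\begin{thm}\label{orbit}
For all tuples $a$ and $b$ we have $|\Gamma_ab|\asymp q^{\dim(b/a)}$. In particular, $b$ lies in $\acl(a)$ if and only if $\Gamma_ab$ is finite.
\end{thm}
\begin{proof}
Both sides are multiplicative in towers, so we may assume that $a$ is empty. Put $d=\dim(b)$ and $N=|\Gamma b|$.

\medskip\noindent\emph{First step: The upper bound.}
Let $Z$ be the locus of $\nabla_m(b)$ over $K_\emptyset$. It has dimension at most $d$. The set of all $y$ with $\nabla_m(y)\in Z$ contains $\Gamma b$. For large $m$ this set is pseudofinite, because each entry of such a $y$ is a zero of a fixed non-zero $\s$-polynomial. So $N=O(q^d)$ by Lemma \ref{bezout}.

\medskip\noindent\emph{Second step: Spaces of functions.}
Applying a power of $\s$, we may assume that $b$ lies in $S$. Then $L_i=k_i(t,b_i)$ is separable of degree $N_i$ over $k_i(t)$. Extend the valuation $-\deg$ of $k_i(t)$, where $\deg$ is the total degree, to $\Omega_i$. Let $\LL_i(R)$ be the $k_i$-vector space of those $u\in L_i$ that are integral over $k_i[t]$ and all of whose conjugates have degree at most $R$. We claim that
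\begin{equation}\label{RR}
\dim\LL_i(R)\leq N_i(R+1)^n.
\end{equation}
For a general point $\xi\in k_i^n$, the field $L_i$ has $N_i$ embeddings over $k_i(t)$ into the field of fractions of $k_i[[t-\xi]]$. They map $\LL_i(R)$ into $k_i[[t-\xi]]$. Suppose that all images of $u\in\LL_i(R)$ vanish to order $>R$. Then their $l$-th elementary symmetric function is a polynomial of degree at most $lR$ that vanishes to order $>lR$ at $\xi$. So all these functions are zero, and $u=0$. This proves (\ref{RR}).

\medskip\noindent\emph{Third step: The lower bound.}
Choose $z_1,\dots,z_d\in k\la t,b\ra$ algebraically independent over $K_\emptyset$. Each $z_l$ is a zero of a non-zero $\s$-polynomial with coefficients in $k[t,\s(t),\dots]$. One of these coefficients gives the leading coefficient of almost all Frobenius reductions, and we multiply $z_l$ by it. Then there is a finite $s$ such that almost all components of $z_1,\dots,z_d$ lie in $\LL_i(q_i^s)$. The same is true for all entries of
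\[w=(t,\s(t),\dots,\s^s(t),z_1,\dots,z_d).\]
This tuple is algebraically independent over $k$. By Lemma \ref{zero estimate} there is a real $\varepsilon\in(0,1)$ such that evaluation at $w_i$ embeds the polynomials of degree at most $\varepsilon q_i$ into $\LL_i(q_i^{s+1})$. With (\ref{RR}) we get $q^{n(s+1)+d}=O(Nq^{n(s+1)})$, as required.
\end{proof}

\begin{cor}\label{closure}
Let $V$ be a variety over $k$, let $v\in V(\U)$, and let $\Delta\leq\Gamma_a$ have finite index. The Zariski closure of $\Delta v$ is defined over $\acl(a)$ and has dimension $\td(v/K_a)$.
\end{cor}
\begin{proof}
The field of definition of the closure is fixed pointwise by $\Delta$, so it lies in $\acl(a)$ by Theorem \ref{orbit}. Hence the dimension is at least $\td(v/K_a)$. Conversely, $\Delta v$ is contained in the locus of $v$ over $K_a$.
\end{proof}

\section{Torsors and their Galois groups}\label{sec: torsors}

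In this section we compute the Galois group of a point of a torsor. We then show that every tuple whose conjugates are algebraic over it comes from a torsor.

Let $\G$ be an algebraic group over $k$. In contrast to \cite{BW}, we do not assume that $\G$ is affine. A closed subgroup $\HH$ of $\G\times{}^\s\G\times\dots\times{}^{\s^m}\G$ defines a $\s$-closed subgroup $H=\{h\mid\nabla_m(h)\in\HH\}$ of $\G$. A right coset $Z$ of $\HH$ defines an $H$-torsor $X=\{x\mid\nabla_m(x)\in Z\}$, provided that $X$ is not empty. All torsors below are of this form. (For $\s$-closed subgroups of $\GL_m$, every torsor embeds in $\GL_m$ by \cite[Lemma 4.4]{BW}.) We say that $H$ is \emph{finite-dimensional} if all its points are $\s$-algebraic over $k$. In this case $H(\Omega)=H(k)$ by (\ref{k closed}).

\begin{Def}
A point $x\in\G(\U)$ is \emph{principal over $a$} if there is a subgroup $\Delta\leq\Gamma_a$ of finite index such that $\rho(\gamma)=x\gamma(x)^{-1}$ lies in $\G(k)$ for all $\gamma\in\Delta$.
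\end{Def}

Then $\rho\colon\Delta\to\G(k)$ is an internal homomorphism, and $\gamma(x)=\rho(\gamma)^{-1}x$. If $x$ is a point of a torsor over $K_a$ for a finite-dimensional group $H$, then $x$ is principal with $\Delta=\Gamma_a$, and $\Gal(x/a)\cong\rho(\Gamma_a)$. The converse holds in a strong form.

\begin{prop}\label{principal}
Let $x$ be principal over $a$ and put $d=\dim(x/a)$. Then $x$ lies on a torsor, defined over $\acl(a)$, for a finite-dimensional $\s$-closed subgroup $H$ of $\G$ with $|H(k)|\asymp q^d$. The group $\rho(\Delta)$ has finite index in $H(k)$.
\end{prop}
\begin{proof}
Let $\HH_m$ be the Zariski closure of $\nabla_m(\rho(\Delta))$. Then $Z_m=\HH_m\nabla_m(x)$ is the Zariski closure of $\Delta\nabla_m(x)$. By Corollary \ref{closure}, $Z_m$ is defined over $\acl(a)$, and $\dim\HH_{m-1}=\dim\HH_m=d$ for large $m$. Fix such an $m$, and let $H$ and $X$ be defined by $\HH_m$ and $Z_m$.

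The surjection $\HH_m\to\HH_{m-1}$ has finite kernel, so $H$ is finite-dimensional. Since $H(\Omega)=H(k)$ and $\Omega_i\neq k_i$, almost all Frobenius reductions of $H$ are finite. Lemma \ref{bezout}, applied on a finite affine cover of $\G$, gives $|H(k)|=O(q^d)$. Finally $\rho(\Delta)\subseteq H(k)$, and $|\rho(\Delta)|=|\Delta x|\asymp q^d$ by Theorem \ref{orbit}.
\end{proof}

A finite simple group of Lie type is the derived group of $\G^\Phi$, where $\G$ is a simple adjoint group and $\Phi$ is a Steinberg endomorphism. Its \emph{parameter} is the real number $r$ such that some power $\Phi^l$ is the split Frobenius map over $\F_{r^l}$. For example, $\PSL_m(r)$ and $\operatorname{PSU}_m(r)$ have parameter $r$. The number $r^2$ is a power of the characteristic. The order of the simple group is $r^{\dim\G}$, up to a factor bounded in terms of $\dim\G$.

\begin{prop}\label{Lie}
Let $x$ be principal over $a$. Every infinite non-abelian composition factor of $\rho(\Delta)$ is of Lie type in characteristic $p$, has finite rank, and has parameter $r\asymp q^e$ for some finite integer $e\geq1$.
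\end{prop}
\begin{proof}
We keep the notation of the last proof, and we may shrink $\Delta$ to a subgroup of finite index. Choose a point $x_0$ over $\acl(a)$ on the component of $Z_0$ through $x$. Replacing $x$ by $xx_0^{-1}$ and $\G$ by the identity component of $\HH_0$, we may assume that $\G$ is connected and that $\rho(\Delta)$ is dense in $\G$. The quotient of $\G$ by its center is affine. So $\G$ has a solvable normal subgroup whose quotient is a product of simple adjoint groups. A non-abelian composition factor of $\rho(\Delta)$ survives in one of the projections. Hence we may assume that $\G$ is simple and adjoint.

By Larsen and Pink \cite[Theorem 0.5]{LP}, $\G$ has a representation, depending only on its root system, with the following property. A finite subgroup that has the same invariant subspaces as $\G$ lies between $(\G^\Phi)'$ and $\G^\Phi$ for some Steinberg endomorphism $\Phi$, and $(\G^\Phi)'$ is simple. As $\rho(\Delta)$ is dense, this applies to almost all of its components. So $r^{\dim\G}\asymp|\rho(\Delta)|\asymp q^d$, where $d=\dim\HH_m$ for large $m$. The group $\HH_m$ projects onto each of the simple groups ${}^{\s^j}\G$. Its identity component is therefore semisimple, with all simple factors of dimension $\dim\G$. Thus $d=e\dim\G$ with $e\geq1$.
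\end{proof}

\begin{thm}\label{normal}
Assume that all elements of $\Gamma_ab$ lie in $\acl(a,b)$. Then there are an algebraic group $\G$ over $k$ and a point $x\in\G(\U)$, principal over $a$, such that $\acl(a,x)=\acl(a,b)$.
\end{thm}
\begin{proof}
We may assume that $\acl(a,b)=K_a(b)^{\alg}$. Put $d=\dim(b/a)$.

\medskip\noindent\emph{First step: A stable function field.}
By saturation there is a finite tuple $\bar a$ from $K_a$ such that all $\gamma(b)$, $\gamma\in\Gamma_a$, are algebraic of uniformly bounded degree over $k(\bar a,b)$. Put $w=(\bar a,b)$ and $A=k(w)^{\alg}$. Then $\Gamma_a$ acts on $A$. The subgroups $\Aut(A/k(\gamma w))$ of $\Aut(A/k)$ are uniformly commensurable, and $\Gamma_a$ permutes them by conjugation. By Schlichting's theorem (\cite[Theorem 4.2.4]{Wag}), some finite intersection of these groups has finite index in a group $\Lambda$ that is normalized by $\Gamma_a$.

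The fixed field $M=A^\Lambda$ is perfect and $\Gamma_a$-stable. The perfect closure of some field $k(\gamma_1w,\dots,\gamma_lw)$ is a finite extension of $M$. Hence $M^{\alg}=A$, and $M$ is the perfect closure of the finitely generated extension $M_1=M\cap k(\gamma_1w,\dots,\gamma_lw)$ of $k$. In characteristic zero $M=M_1$. In positive characteristic, saturation shows that all conjugates of $M_1$ lie in $M_1^{1/p^e}$ for one finite $e$, so their compositum is finitely generated over $k$. In both cases we obtain a $\Gamma_a$-stable field $k(v)$ with algebraic closure $A$. Here $v$ is a generic point of an irreducible variety $V$ over $k$, and $K_a(v)^{\alg}=\acl(a,b)$.

\medskip\noindent\emph{Second step: An algebraic group.}
Write $\gamma(v)=\rho(\gamma)^{-1}(v)$, where $\rho(\gamma)$ is a birational self-map of $V$ over $k$. By saturation these maps are given by formulas of bounded degree. The birational self-maps which, together with their inverses, are given by formulas of a fixed degree form a definable set in the algebraically closed field $k$, and composition is definable.

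Choose a definable set $\Sigma\supseteq\rho(\Gamma_a)$ of birational maps with minimal Morley rank and degree. Consider the maps $f$ for which the symmetric difference of $f\Sigma$ and $\Sigma$ has smaller rank than $\Sigma$. They form a group, which contains $\rho(\Gamma_a)$ by minimality. This group lies in $\Sigma\Sigma^{-1}$, so it is definable. It is therefore an algebraic group (\cite[Theorem 4.13]{Poi}). Let $\G$ be the identity component of the closure of $\rho(\Gamma_a)$ in it, and let $\Delta=\rho^{-1}(\G(k))$.

After twisting $\G$ by a power of the Frobenius map, if necessary, the action of $\G$ on $V$ is rational. By Weil's regularization theorem \cite{Weil} we may replace $V$ by a birational model on which the action is regular. The group $\G(k)$ acts faithfully. So only the identity of $\G(k)$ fixes the generic point $v$.

\medskip\noindent\emph{Third step: The stabilizer of $v$ in $\G(\Omega)$ is finite.}
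Let $\HH\subseteq\G\times{}^\s\G$ be the closure of $\nabla_1(\rho(\Delta))$. It projects onto both factors. By Corollary \ref{closure}, the orbits $\HH\cdot(v,\s(v))$ and $\G\cdot v$ both have dimension $d$. So the projection from the first orbit onto the second has finite fibres. The identity component of the kernel of $\HH\to\G$ thus fixes $\s(v)$. It is defined over $k$, and $\s(v)$ is generic in ${}^\s V$ over $k$, so it is trivial. Hence $\dim\HH=\dim\G$, and both projections have finite kernel. By (\ref{k closed}), every $h\in\G(\Omega)$ with $(h,\s(h))\in\HH$ lies in $\G(k)$.

Let $\mathcal{S}_0\subseteq\G_\Omega$ and $\mathcal{S}_1\subseteq\HH_\Omega$ be the reduced identity components of the stabilizers of $v$ and of $(v,\s(v))$. Both have dimension $\dim\G-d$. Therefore $\mathcal{S}_1\subseteq\mathcal{S}_0\times{}^\s\mathcal{S}_0$ projects onto both factors. Suppose that $\dim\mathcal{S}_0>0$. As $\Omega$ is difference closed, there is an $h\neq1$ with $(h,\s(h))\in\mathcal{S}_1$. Then $h$ lies in $\G(k)$ and fixes $v$, a contradiction.

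\medskip\noindent\emph{Fourth step: A principal point.}
By Corollary \ref{closure}, the orbit $\G\cdot v$ contains a point $v_0$ over $\acl(a)$. Its stabilizer $F$ is finite. Choose $x\in\G(\Omega)$ with $xv_0=v$. There are only finitely many choices, so $\acl(a,x)=\acl(a,v)=\acl(a,b)$. Shrink $\Delta$ so that it fixes $v_0$ and all points of $F$. For $\gamma\in\Delta$ we then have $\gamma(x)=\rho(\gamma)^{-1}x\,s(\gamma)$ with a homomorphism $s\colon\Delta\to F$. The kernel of $s$ shows that $x$ is principal.
\end{proof}

\section{Geometric actions}\label{sec: geometric}

This section is purely group theoretic. We study the actions that will arise from equations with arbitrarily many independent conjugate solutions. Recall that a \emph{pregeometry} on a set is a finitary closure operator $\cl$ with the exchange property. We denote its rank function by $\rk$.

\begin{Def}
A transitive action of a pseudofinite group $G$ on an infinite pseudofinite set $Y$, together with a $G$-invariant pregeometry on $Y$, is \emph{geometric} if the following conditions hold.
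\begin{enumerate}
\item[(G1)] The closure of a finite set is finite.
\item[(G2)] $|G\bar y|\asymp|Y|^{\rk(\bar y)}$ for every finite tuple $\bar y$ from $Y$.
\item[(G3)] Let $r$ be a finite prime, $Z$ an infinite $\F_r$-vector space and $e\subseteq Y$ a finite set. If there is an injection $Z\to Y$, $z\mapsto y_z$, with $y_{z+z'}\in\cl(e,y_z,y_{z'})$ for all $z,z'\in Z$, then $r=p$.
\end{enumerate}
\end{Def}

By (G2), the orbit of $y$ under the stabilizer of $\bar y$ is finite if $y\in\cl(\bar y)$, and has size $\asymp|Y|$ otherwise. The three conditions are inherited by a subgroup of finite index acting on one of its orbits. They are also inherited by a point stabilizer $G_y$ acting on one of its infinite orbits, with the closure $\cl(y,-)$. Finally, they pass to $Y/{\sim}$, where $y\sim y'$ means $\cl(y)=\cl(y')$. The classes of $\sim$ are finite.

Let $B\subseteq Y/{\sim}$ be a minimal block with more than one element, possibly the whole set. Then $|B|\asymp|Y|$. So the stabilizer of $B$ has finite index in $G$, and it induces a primitive geometric permutation group on $B$. We call this group a \emph{primitive constituent} of $G$. By Lemma \ref{wreath}, every infinite composition factor of the group induced on $Y$ is a composition factor of the primitive constituent.

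\begin{thm}\label{primitive}
Let $G$ be a primitive geometric permutation group on $Y$. Then one of the following holds.
\begin{enumerate}
\item[(A)] $G$ is the alternating or the symmetric group of $Y$.
\item[(B)] $p$ is finite and $G$ is almost simple. Its socle is a classical group of infinite dimension over a finite field of characteristic $p$.
\item[(C)] $p$ is finite and $G$ is an affine group on an $\F_p$-vector space $Y$.
\end{enumerate}
In the cases \textup{(B)} and \textup{(C)}, there are four distinct points of $Y$ that are dependent.
\end{thm}
\begin{proof}
The relation $\sim$ is trivial by primitivity. So $G_y$ has no orbit of size $o(|Y|)$ other than $\{y\}$. By (G1) the rank of $Y$ is infinite, so $|G|>|Y|^l$ for all finite $l$. By the O'Nan--Scott theorem \cite{LPS}, $G$ is affine, or almost simple, or of simple diagonal type, or contained in $S_m\wr S_l$ in its product action, with $l\geq2$.

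\medskip\noindent\emph{First step: The groups that are not almost simple.}
In a product action, the points that differ from $y$ in exactly one coordinate form a $G_y$-stable set of size $l(m-1)=o(m^l)$. This is impossible. In a diagonal action with socle $T^l$ we have $|Y|=|T|^{l-1}$. The points represented by tuples with exactly one non-trivial coordinate form a set of size at most $l|T|$ that is stable under a point stabilizer. This rules out $l\geq3$. For $l=2$ we have $|G|\leq2|T||\Aut(T)|\leq2|Y|^3$, because $T$ has two generators. This is also impossible.

Let $G$ be affine over a prime field $\F_r$. The multiples of a vector $v$ are fixed by $G_{0,v}$, so they lie in $\cl(0,v)$, and $r$ is finite. Similarly $v+v'\in\cl(0,v,v')$. Hence $r=p$ by (G3), and we are in case (C).

\medskip\noindent\emph{Second step: Reduction to classical groups.}
Let $G$ be almost simple. An almost simple primitive group has a base of size at most $7$ unless its action is standard (\cite{BLS}). So the action of $G$ is standard: either the socle is $A_m$, acting on subsets or on partitions, or it is a classical group in a subspace action.

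Consider $A_m$ acting on the $j$-subsets, with $2\leq j\leq m/2$, or on partitions. The points other than $y$ that are obtained from $y$ by a transposition form a non-empty $G_y$-stable set. Its size is $j(m-j)$ for subsets and at most $m^2$ for partitions, and this is $o(|Y|)$. So only the natural action remains, which is case (A).

\medskip\noindent\emph{Third step: Subspace actions.}
Let $W$ be the natural module, of dimension $m$ over the pseudofinite field $F$. The dimension $m$ is infinite, since otherwise $|G|=|Y|^{O(1)}$. There are three possibilities for $Y$.
\begin{itemize}
\item $Y$ is an orbit of subspaces $U$. If $W$ carries a form, then $U$ is totally singular, non-degenerate, or a non-singular line.
\item The socle is $\PSL(W)$, and $Y$ is an orbit of pairs $\{U,U'\}$ of subspaces of complementary dimensions, with $U\subset U'$ or $W=U\oplus U'$.
\item $W$ is symplectic of characteristic $2$, and $Y$ is the set of quadratic forms of one type that polarize to the given form.
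\end{itemize}
In the first two cases we may assume that $j=\dim U\leq m/2$, by passing to the dual or to the orthogonal complement. The formulas for the number of subspaces of a given type yield $|Y|\geq|F|^{jm/5}$. In the third case this holds with $j=1$. In particular, $|F|^l=o(|Y|)$ for all finite $l$.

In the first two cases, consider the points whose subspaces meet the corresponding subspaces of $y$ in codimension at most $2$. They form a $G_y$-stable set of size $|F|^{O(m)}$. This set contains the images of $y$ under all long root elements, so it is not $\{y\}$. Hence $|Y|=|F|^{O(m)}$, and $j$ is finite.

We can therefore choose a subspace $Z\subseteq W$ of infinite dimension with $Z\cap U=0$. In the second case we take $Z$ inside $U'$. If $W$ carries a form, we take $Z$ totally singular and inside $U^\perp$. Fix a non-zero linear form $\varphi$ on $U$, and put
\[U_z=\{u+\varphi(u)z\mid u\in U\}\qquad(z\in Z).\]
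Let $y_z$ be $U_z$ in the first case and $\{U_z,U'\}$ in the second. These elements are distinct. They lie in $Y$ by Witt's lemma; the determinant and the spinor norm can be corrected because $U$ has finite dimension. The stabilizer of $y_0$, $y_z$ and $y_{z'}$ has a subgroup of index at most $2$ that preserves $U+Fz+Fz'$. This space has only $|F|^{O(1)}$ subspaces. Hence
\begin{equation}\label{span}
y_{\lambda z+\mu z'}\in\cl(y_0,y_z,y_{z'})\quad\text{for all }\lambda,\mu\in F.
\end{equation}

In the third case, fix $Q\in Y$ and a subspace $Z$ of infinite dimension that is totally singular for $Q$. Put $y_z=Q+(z,-)^2$. This form has the same type as $Q$, because $Q(z)=0$. The stabilizer of $y_0$, $y_z$ and $y_{z'}$ preserves their affine span, so (\ref{span}) holds again.

In all three cases, (\ref{span}) and (G1) show that $F$ is finite. Then (G3) shows that $F$ has characteristic $p$. This is case (B). The last assertion follows from (\ref{span}) and from the first step.
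\end{proof}

\begin{prop}\label{geometric factors}
Let $G$ be a geometric permutation group on $Y$. Every infinite non-abelian composition factor of $G$ is alternating of degree $\asymp|Y|$, or classical over a finite field of characteristic $p$. Moreover, $G$ has an infinite simple section of one of these two kinds.
\end{prop}
\begin{proof}
We may assume that $G$ is primitive. The cases (A) and (B) are clear. In case (C) write $G=V\rtimes G_0$. The group $G_0$ is irreducible on $V$, so it acts faithfully on an orbit of non-zero vectors, and this action is geometric. Let $G_1\leq G_0$ be the stabilizer of a block $B$ that defines a primitive constituent. It suffices to show that this constituent is not affine.

Under a subgroup of finite index in $G_0$, every non-zero vector has an orbit of size $\asymp|V|$. Such a subgroup cannot permute the summands of a non-trivial direct sum decomposition of $V$, because the translates of the smallest summand would contain at most $|V|^{1/2}\log_2|V|$ vectors. We apply Clifford's theorem twice. Applied to the normal core of $G_1$ in $G_0$, it shows that $G_1$ is irreducible. Applied again, it shows that $V$ is homogeneous for every normal subgroup of $G_1$. So a normal subgroup of $G_1$ acts faithfully on each of its irreducible submodules.

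The kernel $N_0$ of the action of $G_1$ on $B$ has a finite orbit of non-zero vectors. Hence it has a finite irreducible submodule, and so $N_0$ is finite. Suppose that the constituent is affine. Let $N$ be the centralizer of $N_0$ in the preimage of the group of translations of $B$. Then $N$ is normal in $G_1$, nilpotent of class at most $2$ and of finite exponent, and $|N|\asymp|V|$. As $N$ has a faithful irreducible module over $\F_p$, its order is prime to $p$ and its center is cyclic. The center is therefore finite. A faithful irreducible module of such a group has dimension at least $|N:Z(N)|^{1/2}\asymp|V|^{1/2}$. But $\dim V=\log_p|V|$, a contradiction.
\end{proof}

\section{Classification of the composition factors}\label{sec: main}

In this section we show that every equation can be broken up into the pieces studied in Sections \ref{sec: torsors} and \ref{sec: geometric}. We need two results from model theory.

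The first is a consequence of the dichotomy theorem of \cite{CH,CHP}; see \cite[1.5--1.9]{CH2}. Let $E\subseteq\Omega$ be a countable, algebraically closed, inversive $\s$-field, and let $b$ be $\s$-algebraic over $E$ but not in $E$. Then $E\la b\ra^{\alg}$ contains a tuple $c$, not in $E$, with one of the following properties.
\begin{enumerate}
\item[(F)] \emph{$c$ is almost internal to a fixed field.} There is an inversive $\s$-field $L\supseteq E$, algebraic over a finitely generated inversive extension of $E$ and independent from $E\la c\ra$ over $E$, such that $c$ is algebraic over $L\la\lambda\ra$ for a tuple $\lambda$ from the inversive closure of $L\la c\ra$ that is fixed by $\s^m\circ\operatorname{Frob}_p^l$. Here $m\geq1$ and $l\in\mathbb{Z}$, with $l=0$ in characteristic zero.
\item[(M)] \emph{$c$ has SU-rank one over $E$.} For every inversive $\s$-field $F\supseteq E$, the transcendence degree of $F\la c\ra/F$ is zero or equal to that of $E\la c\ra/E$.
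\end{enumerate}

The second is the version of Hrushovski's abelian group configuration theorem proved in \cite[Theorem F]{CPS}, which we state for algebraically closed fields. Let $u_1,\dots,u_s$, $s\geq4$, be finite tuples over such a field $F$. Assume that any $s-1$ of them are independent and that each is algebraic over the others. Assume also that any two of them are independent from the remaining ones over the intersection of the two algebraically closed fields so generated. Then, after an independent extension of $F$, there is a connected commutative algebraic group with generic points $g_1,\dots,g_s$ such that $\sum g_j=0$ and $F(g_j)^{\alg}=F(u_j)^{\alg}$ for all $j$.

\begin{prop}\label{step}
Let $b$ be a tuple that does not lie in $\acl(a)$. After enlarging $a$ inside $\acl(a)$, there is a tuple $c$ in $\acl(a,b)$, but not in $\acl(a)$, whose orbit $Y=\Gamma_ac$ satisfies one of the following conditions.
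\begin{enumerate}
\item[(i)] $Y$ is contained in $\acl(a,\bar y)$ for a finite tuple $\bar y$ from $Y$.
\item[(ii)] The action of $\Gal(c/a)$ on $Y$ is geometric for $\cl(e)=Y\cap\acl(a,e)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E$ be the algebraic closure of the inversive $\s$-field generated by $t$, $a$ and a countable inversive $\s$-field $k_0\subseteq k$. We take $k_0$ so large that $a$ is $\s$-algebraic over $k_0\la t\ra$ and that $E\la b\ra$ is independent from $\acl(a)$ over $E$. Choose $c$ with property (F) or (M). We may assume that $\s(c)$ is algebraic over $E(c)$. Then $d=\td(c/E)=\dim(c/a)$ is positive.

By the Ritt--Raudenbush basis theorem, the ideal of $\s$-polynomials over $E$ that vanish at $c$ is finitely generated as a perfect $\s$-ideal. We add the coefficients of the generators to $a$. Since $\Gamma_a$ preserves $E$, all $y\in Y$ now satisfy the same $\s$-polynomials over $E$.

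\medskip\noindent\emph{First step: \textup{(F)} implies \textup{(i)}.}
The field $L\la c\ra$ is the field of fractions of $L\otimes_EE\la c\ra$. So the assertion in (F) holds for every $y\in Y$ and every copy of $L$ that is independent from $y$ over $E$. As $\Omega$ is difference closed and saturated, it contains $d+1$ copies of $L$ that are independent over $E$. Each $y\in Y$ is independent from at least one of them, because $\td(y/E)=d$. The tuples $\lambda$ lie in $k$ by (\ref{k closed}). Hence there is a finite tuple $e$ from $\Omega$ such that all of $Y$ is algebraic over the inversive $\s$-field generated by $K_a$ and $e$.

Let $e'$ be a $\s$-transcendence basis of $e$ over $K_a$. It remains $\s$-algebraically independent over $\U$. So for every finite tuple $\bar y$ from $Y$, the number $\dim(\bar y/a)$ is at most the transcendence degree of $K_a\la e\ra/K_a\la e'\ra$, which is finite. A tuple $\bar y$ of maximal dimension satisfies (i).

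\medskip\noindent\emph{Second step: The conditions \textup{(G1)} and \textup{(G2)}.}
From now on we assume (M). Then every $y\in Y$ has SU-rank one over $E$, since $\Gamma_a$ acts by $\s$-automorphisms of $\Omega$ that preserve $E$. Hence $\cl$ is a pregeometry and $\dim(\bar y/a)=d\cdot\rk(\bar y)$. Theorem \ref{orbit} gives (G2). If $Y$ has finite rank, then (i) holds. So we assume that the rank is infinite.

Let $\bar y$ be independent and $y\in\cl(\bar y)$. We claim that $y$ is algebraic over $E(\bar y)$. Otherwise the entries of $(\bar y,y)$ are independent over $E$. So are the entries of any $\cl$-independent tuple of the same length. Since $E$ is algebraically closed, the two tuples satisfy the same $\s$-polynomials over $E$. By Corollary \ref{same equations} they have the same dimension over $a$, a contradiction. Thus $\cl(\bar y)$ is countable. It is also internal, for by Theorem \ref{orbit} it consists of those $y$ whose orbit under $\Gamma_{(a,\bar y)}$ has at most $q^{1/2}$ elements. So it is finite.

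\medskip\noindent\emph{Third step: The condition \textup{(G3)}.}
Let $r$, $Z$, $e$ and $y_z$ be as in (G3). Put $F=\acl(a,e)$, and write $[z,z',\dots]$ for $F(y_z,y_{z'},\dots)^{\alg}$. By hypothesis this field depends only on the $\F_r$-span of $z,z',\dots$. By (G1) we can choose $z_1,\dots,z_{r+1}$ such that the $y_{z_j}$ are independent over $F$. Put $z_0=-(z_1+\dots+z_{r+1})$.

Any $r+1$ of the vectors $z_0,\dots,z_{r+1}$ span the same space. For $j\neq l$, the field $[z_j+z_l]$ has transcendence degree $d$ over $F$. It lies in $[z_j,z_l]$ and in the field defined by the other $r$ vectors. Counting transcendence degrees, we see that these two fields are independent over $[z_j+z_l]$, which is therefore their intersection.

So the group configuration theorem applies, with $s=r+2$. After extending $F$ we obtain generic points $g_0,\dots,g_{r+1}$ of a commutative group of dimension $d$, with $\sum g_j=0$ and $F(g_j)^{\alg}=[z_j]$. The description as an intersection shows that $F(g_0+g_j)^{\alg}=[z_0+z_j]$. Now
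\[\sum_{j=1}^{r+1}(z_0+z_j)=rz_0=0,\qquad\sum_{j=1}^{r+1}(g_0+g_j)=rg_0.\]
By the first equation, the points $g_0+g_j$ generate a field of transcendence degree at most $rd$. If $r$ is not the characteristic of $\Omega$, then multiplication by $r$ has finite kernel. By the second equation, all $g_j$ are then algebraic over this field. This is impossible, since they have transcendence degree $(r+1)d$. Hence $r=p$.
\end{proof}

\begin{thm}\label{tower}
For every tuple $b$ there are tuples $a_0=\emptyset,a_1,\dots,a_s$, with $a_{j+1}=(a_j,c_j)$ and with $b$ contained in $a_s$, such that each step is of one of the following kinds.
\begin{enumerate}
\item[(1)] \emph{Algebraic:} $c_j$ lies in $\acl(a_j)$, and $\Gal(c_j/a_j)$ is finite.
\item[(2)] \emph{Torsor:} $c_j$ is a point of a torsor over $K_{a_j}$ for a finite-dimensional group $H$ over $k$, and $\Gal(c_j/a_j)$ is a subgroup of finite index in $H(k)$.
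\item[(3)] \emph{Geometric:} $\Gal(c_j/a_j)$ is a geometric permutation group of degree $\asymp q^d$, where $d=\dim(c_j/a_j)\geq1$.
\end{enumerate}
If $\Omega$ has characteristic zero, then the primitive constituents in \textup{(3)} are alternating or symmetric groups in their natural action.
\end{thm}
\begin{proof}
Suppose that we have reached $a$. If $b$ lies in $\acl(a)$, we finish with an algebraic step. Otherwise we apply Proposition \ref{step}, which takes an algebraic step. In case (ii) we adjoin $c$.

In case (i), all conjugates of $\bar y$ lie in $\acl(a,\bar y)$. Theorem \ref{normal} gives a principal point $x$ such that $c$ lies in $\acl(a,x)$. We enlarge $a$ by an algebraic step so that the torsor of Proposition \ref{principal} is defined over $K_a$, and then we adjoin $x$. By Theorem \ref{orbit}, $\Gal(x/a)$ has finite index in $H(k)$.

In both cases $\dim(b/a)$ has decreased, so the process ends. The last assertion follows from Theorem \ref{primitive}.
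\end{proof}

We can now prove the main result. Its statement does not involve ultraproducts, and in it $k$, $p$ and $q$ have their ordinary meaning.

\begin{thm}\label{main}
For all $n,D\geq1$ there is a constant $C$ with the following property. Let $k$ be an algebraically closed field of characteristic $p>0$, let $q>1$ be a power of $p$, and let $P$ be a non-zero polynomial over $k$ of degree at most $D$ such that
\[f=P(t,t^q,\dots,t^{q^D};y,y^q,\dots,y^{q^D})\in k[t_1,\dots,t_n,y]\]
is not zero. Then every composition factor of the Galois group of $f$ over $k(t_1,\dots,t_n)$ is cyclic, or has order at most $C$, or is one of the following groups, where $d$ is an integer with $1\leq d\leq C$:
\begin{enumerate}
\item[(a)] an alternating group $A_N$ with $q^d/C\leq N\leq Cq^d$;
\item[(b)] a group of Lie type in characteristic $p$, of rank at most $C$, whose parameter $r$ satisfies $q^d/C\leq r\leq Cq^d$;
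\item[(c)] a classical group over a field of characteristic $p$ with at most $C$ elements.
\end{enumerate}
In particular, if $p>C^2$, then \textup{(c)} does not occur and $r=q^d$ in \textup{(b)}.
\end{thm}
\begin{proof}
Suppose that no such $C$ exists. For each $i$ choose $k_i$, $q_i$, $P_i$ and a composition factor $T_i$ that violate the assertion for $C=i$. Then $q_i\to\infty$, because $|T_i|>i$. The group $T_i$ is a composition factor of the group induced on the conjugates of a single root $b_i$.

We form the ultraproducts of Section \ref{sec: notation}. The $P_i$ define a non-zero $\s$-polynomial over $k\la t\ra$ that vanishes at $b=(b_i)$, so $b\in\U$. The ultraproduct $T$ of the $T_i$ is an infinite non-abelian composition factor of $\Gal(b)$. By Lemma \ref{wreath}, it is a composition factor of the Galois group of a torsor step or of a geometric step in Theorem \ref{tower}. By Propositions \ref{Lie} and \ref{geometric factors}, almost all $T_i$ then satisfy (a), (b) or (c) with one fixed constant. This contradicts their choice. The last assertion holds because $r^2/q^{2d}$ is an integral power of $p$.
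\end{proof}

The theorem also holds for finite fields $k$, since the geometric Galois group is then a normal subgroup with cyclic quotient.

\begin{ex}
All three kinds occur for equations of order one.
\begin{enumerate}
\item[(a)] The equation $\s(y)=y^2+t$ reduces to $y^q-y^2-t$. Let $q$ be odd. The quotient of $(y^q-y^2)-(z^q-z^2)$ by $y-z$ is $(y-z)^{q-1}-(y+z)$, which is irreducible. So the Galois group is doubly transitive. The inertia at $t=0$ provides a transposition, and the group is $S_q$.
\item[(b)] The Riccati equation $y\s(y)-ty+1=0$ reduces to $y^{q+1}-ty+1$. Its group is $\PSL_2(q)$, by Serre's appendix to \cite{Ab92}.
\item[(c)] For fixed $p$, the equation $\s(y)+ty^p+y=0$ reduces to $y^q+ty^p+y$. For $q=p^m$ with $m\geq2$ its group is $\SL_m(p)$ (\cite{Ab97}).
\end{enumerate}
\end{ex}

\section{Solvability by torsors and other applications}

We return to the setting of Section \ref{sec: notation}. A tuple is \emph{solvable by torsors} if it can be reached by a finite tower in which each step is algebraic or adjoins a point of a torsor for a finite-dimensional group over $k$.

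\begin{cor}\label{solvable}
A tuple $b$ is solvable by torsors if and only if no infinite composition factor of $\Gal(b)$ is alternating or classical over a finite field.
\end{cor}
\begin{proof}
The condition is necessary by Lemma \ref{wreath} and Proposition \ref{Lie}. Conversely, assume that it holds, and suppose that the construction in Theorem \ref{tower} has a geometric step. Let the first such step adjoin $c$ to $a$. Then $a$ is solvable by torsors, and $c$ lies in $\acl(a,b)$. So every composition factor of $\Gal((a,b,c))$ is finite, abelian, or of Lie type and finite rank. Such a group does not have every finite alternating group as a section. But its section $\Gal(c/a)$ does, by Proposition \ref{geometric factors}. This is a contradiction.
\end{proof}

A type of SU-rank one is \emph{disintegrated} if pairwise independent realizations are independent. The next result identifies the finite groups that correspond to this case of the trichotomy.

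\begin{cor}
Suppose that the type of $c$ over $\acl(a)$ has SU-rank one and is disintegrated. After enlarging $a$ inside $\acl(a)$, the group $\Gal(c/a)$ is geometric. Its primitive constituents are alternating or symmetric groups of degree $\asymp q^{\dim(c/a)}$.
\end{cor}
\begin{proof}
We follow the proof of Proposition \ref{step} with $b=c$, in case (M). The set $Y$ is uncountable, so it contains tuples $\bar y$ of any length that are independent over $E$. Suppose that such a $\bar y$ depends on $\acl(a)$ over $E$. In an elementary extension of $\Omega$, it then depends on finitely many copies of itself that are independent from it over $\acl(a)$. By disintegration, some entry of $\bar y$ is algebraic over $E$ and an entry of a copy. It then lies in $\acl(a)$, which is absurd.

So $Y$ has infinite rank, and the action is geometric. Pairwise independent points of $Y$ are independent. By the last assertion of Theorem \ref{primitive}, only case (A) is possible.
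\end{proof}

We finish with two consequences of Theorem \ref{orbit}. The first is a local-global principle for torsors.

\begin{cor}\label{hasse}
Let $X$ be a torsor over $K_a$ for a finite-dimensional group. If almost all Frobenius reductions of $X$ have a point over $k_i(t,a_i)$, or just a point of degree $o(q_i)$ over this field, then $X$ is trivial over an algebraic $\s$-field extension of $K_a$.
\end{cor}
\begin{proof}
These points define an $x\in X(\U)$ with $|\Gamma_ax|=o(q)$. So $x$ lies in $\acl(a)$.
\end{proof}

For the second, let $A\in\GL_m(K_a)$. As $\Omega$ is difference closed, there is a $Y\in\GL_m(\U)$ with $\s(Y)=AY$. The fixed field $\F$ of $\s$ in $\Omega$ is the ultraproduct of the $\F_{q_i}$, and it lies in $k$. So $K_a(Y)/K_a$ is a Picard--Vessiot extension. Its Galois group is an algebraic group $\G$ over $\F$ of dimension $\td(Y/K_a)$, and $\G(\F)$ is the group of $\s$-automorphisms of the extension (\cite{AM}).

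\begin{cor}\label{linear}
The group $\Gal(Y/a)$ is a subgroup of finite index in $\G(\F)$.
\end{cor}
\begin{proof}
For $\gamma\in\Gamma_a$, the matrix $Y^{-1}\gamma(Y)$ is fixed by $\s$. So $\gamma$ induces a $\s$-automorphism of $K_a(Y)$, and $\Gal(Y/a)$ embeds in $\G(\F)$. We have $|\G(\F)|=O(q^{\dim\G})$, and $|\Gal(Y/a)|\asymp q^{\dim\G}$ by Theorem \ref{orbit}.
\end{proof}

\begin{ex}
Neither the algebraic extension nor the finite index can be avoided. Let $n=1$ and let all $q_i$ be odd. The equation $y^2=t\s(t)$ defines a non-trivial torsor over $K_\emptyset$ for the group $\{g\mid g^2=1\}$, but its reductions have the rational points $t^{(q_i+1)/2}$. The equation $\s(y)=t^2y$ has Picard--Vessiot group $\mathbb{G}_m$, but the Galois group of $y^{q_i-1}=t^2$ has index two in $\F_{q_i}^\times$.
\end{ex}

\begin{thebibliography}{KLM}

\bibitem[Ab1]{Ab92} S.~S. Abhyankar, \emph{Galois theory on the line in nonzero characteristic}, with an appendix by J.-P. Serre, Bull. Amer. Math. Soc. \textbf{27} (1992), 68--133.

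\bibitem[Ab2]{Ab97} S.~S. Abhyankar, \emph{Projective polynomials}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1643--1650.

\bibitem[AM]{AM} K.~Amano and A.~Masuoka, \emph{Picard--Vessiot extensions of artinian simple module algebras}, J. Algebra \textbf{285} (2005), 743--767.

\bibitem[BW]{BW} A.~Bachmayr and M.~Wibmer, \emph{Torsors for difference algebraic groups}, arXiv preprint, 2016.

\bibitem[BEM]{BEM} L.~Bary-Soroker, A.~Entin and E.~McKemmie, \emph{Galois groups of random additive polynomials}, arXiv:2304.13709.

\bibitem[BLS]{BLS} T.~C. Burness, M.~W. Liebeck and A.~Shalev, \emph{Base sizes for simple groups and a conjecture of Cameron}, Proc. London Math. Soc. \textbf{98} (2009), 116--162.

\bibitem[Cha]{Cha} Z.~Chatzidakis, \emph{Remarks around the nonexistence of difference closure}, Model Theory \textbf{2} (2023).

\bibitem[CH1]{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

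\bibitem[CH2]{CH2} Z.~Chatzidakis and E.~Hrushovski, \emph{Difference fields and descent in algebraic dynamics, II}, J. Inst. Math. Jussieu \textbf{7} (2008), 687--704; arXiv:0711.3865.

\bibitem[CHP]{CHP} Z.~Chatzidakis, E.~Hrushovski and Y.~Peterzil, \emph{Model theory of difference fields, II: Periodic ideals and the trichotomy in all characteristics}, Proc. London Math. Soc. \textbf{85} (2002), 257--311.

\bibitem[ChH]{ChH} G.~Cherlin and E.~Hrushovski, \emph{Finite structures with few types}, Ann. of Math. Stud. 152, Princeton University Press, 2003.

\bibitem[CPS]{CPS} A.~Chernikov, Y.~Peterzil and S.~Starchenko, \emph{Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs}, Duke Math. J. \textbf{173} (2024); arXiv:2104.02235.

\bibitem[DH]{DH} Y.~Dor and E.~Hrushovski, \emph{Specialization of difference equations and high Frobenius powers}, arXiv:2212.05366.

\bibitem[HS]{HS} J.~Heintz and C.-P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing, 1980, 262--272.

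\bibitem[Hr1]{Hr98} E.~Hrushovski, \emph{Geometric model theory}, Doc. Math., Extra Vol. ICM I (1998), 281--302.

\bibitem[Hr2]{Hr04} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem[KM]{KM} M.~Kamensky and R.~Moosa, \emph{Binding groups for algebraic dynamics}, arXiv preprint, 2024.

\bibitem[KLM]{KLM} W.~M. Kantor, M.~W. Liebeck and H.~D. Macpherson, \emph{$\aleph_0$-categorical structures smoothly approximated by finite substructures}, Proc. London Math. Soc. \textbf{59} (1989), 439--463.

\bibitem[LP]{LP} M.~J. Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[Lev]{Levin} A.~Levin, \emph{Difference algebra}, Algebra and Applications 8, Springer, 2008.

\bibitem[LPS]{LPS} M.~W. Liebeck, C.~E. Praeger and J.~Saxl, \emph{On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A \textbf{44} (1988), 389--396.

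\bibitem[Mat]{Mat} B.~H. Matzat, \emph{Frobenius modules and Galois groups}, in: Galois theory and modular forms, Kluwer, 2004.

\bibitem[Poi]{Poi} B.~Poizat, \emph{Stable groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

\bibitem[Wag]{Wag} F.~O. Wagner, \emph{Simple theories}, Kluwer, 2000.

\bibitem[Wei]{Weil} A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\end{thebibliography}
\end{document}
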